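\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cP}{\mathcal P}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{nots}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[A product theorem for line arrangements]
{A Product Theorem for the Fundamental Groups of Line Arrangements with Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fundamental group of the complement of a line arrangement is a direct sum
of free groups exactly when its graph of multiple points has no cycles. We show
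that, in the presence of cycles, the direct sum becomes a fibre product as long
as the linear relations at the multiple points are independent. More generally,
for a hyperplane arrangement of any rank, every splitting of these relations
into independent families decomposes the group as a fibre product. This contains
the Oka--Sakamoto theorem for lines, Fan's theorem, and the recent fibre product
theorem of Koberda and Suciu for graphic arrangements. As an application, we
compute the group of every line arrangement which satisfies a sharp counting
condition. It is a normal subgroup of a direct sum of free groups, and the
quotient is free abelian of rank equal to the number of independent cycles.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=\{L_1,\dots,L_n\}$ be an arrangement of lines in $\CP^2$, and let
$G(\Sigma)=\pi_1(\CP^2-\Sigma)\oplus\Z$. This is also the fundamental group of
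the complement of $\Sigma$ in a generic affine chart. A point $p$ is
\emph{multiple} if the number $m_p$ of lines through it is at least $3$. A
presentation of $G(\Sigma)$ can always be written down, but it rarely reveals
the structure of the group. A basic problem is to assemble $G(\Sigma)$ from the
groups of smaller pieces and, when possible, from the free groups $F_p$ of rank
$m_p-1$ attached to the multiple points.

Oka and Sakamoto \cite{OkSa} treated two affine curves which meet
transversally, and obtained a direct sum. Fan \cite{Fa} joined the multiple
points along the lines of $\Sigma$, and considered the first Betti number
$\beta(\Sigma)$ of the resulting graph. He proved that $G(\Sigma)$ is a direct
sum of free groups if $\beta(\Sigma)=0$. Eliyahu, Liberman, Schaps and Teicher
\cite{ELST} proved the converse. An arrangement with cycles therefore needs
another kind of description.

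Such descriptions are known for special families. Matei and Suciu observed that
a triangle of triple points gives the Stallings group, and Artal, Cogolludo and
Matei \cite{ACM} realized further Bestvina--Brady groups in this way.
Presentations for certain graphs with cycles were found in \cite{EGT,FG}. Cohen,
Falk and Randell \cite{CFR} determined the image of $G(\Sigma)$ in the product
of the local groups. They also gave a test for the injectivity of this map,
which requires a suitable presentation. For \emph{decomposable} arrangements,
Papadima and Suciu \cite{PS} proved a product formula for the lower central
series quotients; see \cite{Su} for the questions that this leaves about the
group itself. Recently, Koberda and Suciu \cite{KS}, extending work of Cohen and
Falk \cite{CF}, showed that two nonadjacent vertices of a graph decompose the
group of its arrangement as a fibre product.

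\medskip

In this paper we prove a general product theorem. The equations of the lines
through a multiple point $p$ satisfy a space $R_p\subseteq\C^n$ of linear
relations, of dimension $m_p-2$. Our results are the following.

\begin{enumerate}
\item[(a)] Divide the multiple points into classes, so that the subspaces
spanned by the relations of the different classes form a direct sum. Then
$G(\Sigma)$ is the fibre product, over $\Z^n$, of the groups obtained by keeping
one class of multiple points and smoothing the others into double points. This
is a case of Theorem \ref{main}, which holds in every dimension, and also over
a nonabelian base. The theorem of Koberda and Suciu is another case of it.

\item[(b)] The Oka--Sakamoto theorem for lines remains true, with a fibre
product in place of the direct sum, when the two arrangements have up to three
lines in general position in common (Corollary \ref{union}). It fails for four.

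\item[(c)] Suppose that $\sum_p(m_p-2)\le k-3$ for every subarrangement of $k$
lines which is not a pencil. Then
\[
G(\Sigma)\cong\Z^c\oplus
\ker\Big(\bigoplus_pF_p\twoheadrightarrow\Z^{\beta(\Sigma)}\Big),
\]
where $c$ and the epimorphism are read off from the combinatorics (Theorem
\ref{free}). In particular, the group is torsion-free, linear and residually
free. The bound $k-3$ cannot be replaced by $k-2$.
\end{enumerate}

No presentation of the group is used, and the arrangement need not be real.
Our conditions are sufficient but not necessary, so we do not obtain a
classification of the arrangements whose groups embed in a direct sum of free
groups (see Remark \ref{sharp}).

The idea of the proof is to start from the product of the pieces, where each
line appears once for every piece, and to identify the copies one pair at a
time. We show that each identification replaces the group by the kernel of a
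character.

\medskip

Section 2 collects the definitions and the known results that we use. Section 3
deals with the linear relations of an arrangement. In Section 4 we glue two
arrangements along a flat, and in Section 5 we identify two hyperplanes. The
main theorems are proved in Section 6.

\section{Definitions and notations}

\subsection{Fibre products}
We write $G'=[G,G]$, $\gamma_1G=G$ and $\gamma_{j+1}G=[G,\gamma_jG]$. As in
\cite{ELST}, a finite direct product of groups is written as a direct sum.

\begin{defn}
The \emph{fibre product} of homomorphisms $q_s:H_s\to H_0$, $1\le s\le k$, is
\[
H_1\times_{H_0}\dots\times_{H_0}H_k=
\{(h_1,\dots,h_k)\mid q_1(h_1)=\dots=q_k(h_k)\}.
\]
\end{defn}

\begin{lem}\label{commutator}
Let $G\to H_s$, $1\le s\le k$, be homomorphisms which induce isomorphisms of
the abelianizations, and identify these with one group $A$. Then
$G\to H_1\times_A\dots\times_AH_k$ is an isomorphism if and only if
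$G'\to\bigoplus_sH_s'$ is an isomorphism. In this case,
$\gamma_jG\cong\bigoplus_s\gamma_jH_s$ for all $j\ge2$.
\end{lem}

\begin{proof}
Both $G$ and the fibre product map onto $A$, with kernels $G'$ and
$\bigoplus_sH_s'$. This proves the equivalence and the case $j=2$. The fibre
product maps onto each $H_s$, so
$[G,\bigoplus_s\gamma_jH_s]=\bigoplus_s\gamma_{j+1}H_s$, and we conclude by
induction.
\end{proof}

If a group $N$ acts on a group $H$, we denote by $[H,N]$ the normal subgroup of
$H$ generated by the elements $h^{-1}\nu(h)$, where $h\in H$ and $\nu\in N$. We
put $H_N=H/[H,N]$.

\subsection{Arrangements}
Even for lines, our proofs pass through higher dimensions. Let
$[n]=\{1,\dots,n\}$.

\begin{defn}
An \emph{arrangement} $\Sigma$ is a family $\ell_1,\dots,\ell_n$ of nonzero,
pairwise nonproportional linear forms on a finite-dimensional complex vector
space $V$. We put
\[
M(\Sigma)=\{v\in V\mid\ell_i(v)\ne0\text{ for all }i\},\qquad
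G(\Sigma)=\pi_1(M(\Sigma)).
\]
For $A\subseteq[n]$, the subarrangement $(\ell_i)_{i\in A}$ is denoted by
$\Sigma_A$.
\end{defn}

Let $\chi_i:G(\Sigma)\to\Z$ be the winding number of $\ell_i$. Then
$\chi=(\chi_1,\dots,\chi_n):G(\Sigma)\to\Z^n$ is the abelianization map. For
$n\ge1$, the space $M(\Sigma)$ is the product of its projectivization and
$\C^*$. A \emph{line arrangement} is an arrangement with $\dim V=3$, and then
$G(\Sigma)$ is the group of the introduction.

\begin{defn}
A subset $X\subseteq[n]$ is a \emph{flat} if no $\ell_i$ with $i\notin X$ lies
in the span of $(\ell_j)_{j\in X}$. The empty set is a flat. A \emph{multiple
point} is a flat $p$ with $m_p=|p|\ge3$ whose forms span a space of dimension
$2$. We denote the set of multiple points by $\cP$.
\end{defn}

For $p\in\cP$, let $F_p$ be the fundamental group of the projectivization of
$M(\Sigma_p)$. It is free of rank $m_p-1$, and its abelianization is
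$\Z^p/\langle(1,\dots,1)\rangle$. Inclusion and projectivization induce a
homomorphism $\varphi_p:G(\Sigma)\to F_p$.

\begin{defn}
The \emph{incidence graph} of $\Sigma$ has the vertex set $[n]\sqcup\cP$, and
an edge from $i$ to $p$ whenever $i\in p$. We denote its number of components
by $c(\Sigma)$, and its first Betti number by $\beta(\Sigma)$.
\end{defn}

Fan's graph joins the multiple points of a line by a path, and the incidence
graph joins them by a star. Hence the two definitions of $\beta(\Sigma)$ agree.

We use the following form of the Zariski--Hamm--L\^e theorem.

\begin{thm}[{\cite[Proposition 14]{DP}}]\label{zariski}
Let $W\subseteq V$ be a linear subspace. Suppose that every linearly
independent set of at most three of the forms $\ell_i$ remains independent on
$W$. Then the inclusion $M(\Sigma)\cap W\subseteq M(\Sigma)$ induces an
isomorphism of fundamental groups.
\end{thm}

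We also use Randell's isotopy theorem.

\begin{thm}[\cite{Ra}]\label{randell}
Suppose that two line arrangements $\{L_i\}$ and $\{L_i^*\}$ are joined by a
smooth path of line arrangements along which $\cP$ is constant. Then there is a
homeomorphism of $\CP^2$ which carries $L_i$ onto $L_i^*$ for every $i$.
\end{thm}

\section{Decomposition of the space of relations}

A \emph{relation} of $\Sigma$ is a vector $r\in\C^n$ with $\sum r_i\ell_i=0$.
Let $R$ be the space of all relations, and let $R_A$ be the space of those
supported in $A\subseteq[n]$. A nonzero relation has at least three nonzero
entries. We call it \emph{short} if it has exactly three. Every short relation
lies in $R_p$ for some $p\in\cP$. These spaces come from the study of formal
arrangements \cite{FR,BT}.

\begin{nots}
For a subspace $S\subseteq R$, put
\[
V(S)=\Big\{u\in\C^n\ \Big|\ \sum r_iu_i=0\text{ for all }r\in S\Big\},
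\]
$M(S)=V(S)\cap(\C^*)^n$ and $G(S)=\pi_1(M(S))$. The coordinates form an
arrangement on $V(S)$, whose space of relations is $S$. The map
$(\ell_1,\dots,\ell_n)$ sends $M(\Sigma)$ into $M(S)$, and all base points are
images of one point of $M(\Sigma)$.
\end{nots}

The linear map $(\ell_i)_{i\in A}$ sends $V$ onto the subspace of $\C^A$
defined by $R_A$. Therefore
\begin{equation}\label{sub}
G(R_A)=G(\Sigma_A)\oplus\Z^{[n]-A},
\end{equation}
and in particular $G(R)=G(\Sigma)$.

\begin{defn}\label{splitting}
Let $X$ be a flat. A \emph{splitting of $\Sigma$ over $X$} is a family of
subspaces $S_1,\dots,S_k$, with $R_X\subseteq S_s\subseteq R$, such that:
\begin{enumerate}
\item the sum of the subspaces $S_s/R_X$ of $R/R_X$ is direct;
\item every short relation lies in one of the $S_s$.
\end{enumerate}
\end{defn}

Let $S_1,S_2$ be a splitting over $X$, so that $S_1\cap S_2=R_X$. For
$X\subseteq J\subseteq[n]$, define
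\[
W_J=\{(u,v)\in V(S_1)\oplus V(S_2)\mid u_i=v_i\text{ for all }i\in J\}.
\]
Let $\Theta_J$ be the family of the forms $u_i$ $(i\in[n])$ and $v_i$
$(i\notin J)$ on $W_J$. The next lemma says that no unexpected multiple points
appear as $J$ grows.

\begin{lem}\label{short}
$\Theta_J$ is an arrangement. Each of its short relations is either
$\sum r_iu_i=0$ with a short $r\in S_1$, or $\sum r_iv_i=0$ with a short
$r\in S_2$. In the second case, $v_i$ is read as $u_i$ for $i\in J$.
\end{lem}

\begin{proof}
Suppose that $\sum a_iu_i+\sum b_iv_i=0$ on $W_J$, where $b_i=0$ for $i\in J$,
and the vectors $a,b$ together have at most three nonzero entries. By the
definition of $W_J$,
\[
a=r'+e,\qquad b=r''-e,
\]
with $r'\in S_1$, $r''\in S_2$, and $e$ supported in $J$. Then
$r=a+b=r'+r''$ is a relation of $\Sigma$ with at most three nonzero entries. It
is zero or short, so it lies in $S_1$ or in $S_2$.

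\textbf{Case 1:} $r\in S_1$. Then $r''\in S_1\cap S_2=R_X$, so $b$ is supported
in $J$. Hence $b=0$ and $a=r$.

\textbf{Case 2:} $r\in S_2$. Then $r'\in R_X$, so $a$ is supported in $J$.
Hence $a$ and $b$ are the parts of $r$ inside and outside $J$, and the given
relation is $\sum r_iv_i=0$.

In both cases the given relation has as many terms as $r$. Thus it cannot have
exactly one or two terms.
\end{proof}

We now take $X=\emptyset$, and show that there is a canonical splitting.

\begin{defn}
A \emph{stress} of $\Sigma$ is a family $r_p\in R_p$, $p\in\cP$, with
$\sum_pr_p=0$. We call $\Sigma$ \emph{stress-free} if its only stress is zero.
A partition of $\cP$ is \emph{independent} if the subspaces
$S_Q=\sum_{p\in Q}R_p$, where $Q$ runs over the parts, form a direct sum.
\end{defn}

An independent partition gives a splitting over $\emptyset$. A partition is
independent exactly when the restriction of every stress to every part is again
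a stress. Hence the common refinement of two independent partitions is
independent, and there is a unique finest one. We call its parts the
\emph{blocks} of $\Sigma$.

If $Q$ is a part of an independent partition, then $S_Q\cap R_p=0$ for
$p\notin Q$. So the multiple points of the arrangement on $V(S_Q)$ are exactly
the points of $Q$. When $\Sigma$ is a line arrangement, Theorem \ref{zariski}
shows that $G(S_Q)$ is the group of a line arrangement in which the points of
$Q$ are kept and all other intersection points are double.

\begin{rmrk}\label{forest}
Given a nonzero stress, take the edges $(i,p)$ of the incidence graph for which
the $i$-th entry of $r_p$ is nonzero. In the subgraph that they form, each point
has degree at least $3$ and each line has degree at least $2$. Hence $\Sigma$ is
stress-free if $\beta(\Sigma)=0$. More generally, it is stress-free if the
multiple points can be ordered so that each lies on at most two lines through
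earlier ones.
\end{rmrk}

Being stress-free is not a combinatorial property \cite{Yu}. Up to isotopy,
however, it is equivalent to a count.

\begin{defn}
A line arrangement is \emph{sparse} if
\begin{equation}\label{count}
\sum_{p\in\cP}\max\big(|p\cap A|-2,\,0\big)\le|A|-3
\end{equation}
for every $A\subseteq[n]$ whose lines have no common point.
\end{defn}

\begin{prop}\label{sparse}
A line arrangement $\Sigma$ is sparse if and only if it can be joined to a
stress-free line arrangement by a smooth path along which $\cP$ is constant.
\end{prop}

\begin{proof}
Suppose that $\Sigma$ is stress-free, and that the lines of $A$ have no common
point. The spaces $R_{p\cap A}$ form a direct sum inside $R_A$, and
$\dim R_A=|A|-3$. This gives \eqref{count}, which depends only on $\cP$.

Conversely, let $\Sigma$ be sparse. A pencil is stress-free, so we assume that
$\Sigma$ is not a pencil.

\textbf{Step 1:} There is a stress-free line arrangement $\Sigma^*$ with the
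same set $\cP$.

Form a matrix $D$ with $n$ columns, and with $m_p-2$ rows for each $p\in\cP$.
The rows of $p$ vanish outside the columns of $p$, and all the remaining
entries of $D$ are algebraically independent. Let $T$ be a triple of lines with
no common point. For $Q\subseteq\cP$, apply \eqref{count} to
$A=T\cup\bigcup_{p\in Q}p$. We get
\[
\sum_{p\in Q}(m_p-2)\le\Big|\Big(\bigcup_{p\in Q}p\Big)-T\Big|.
\]
By Hall's marriage theorem, the rows can be matched, through nonzero entries,
to distinct columns outside $T$. The corresponding maximal minor of $D$ is then
nonzero. Hence the rows of $D$ are independent, and no nonzero combination of
them is supported in $T$.

It follows that the three coordinates indexed by $T$ are independent on
$\ker D$. Every pair of lines lies in such a triple, so the coordinates form an
arrangement on $\ker D$. The coordinates indexed by $p\in\cP$ satisfy $m_p-2$
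independent relations, and so they span a space of dimension $2$. Thus the set
of multiple points is $\cP$, and the relations at $p$ are spanned by the rows
of $p$. The restriction to a generic $3$-dimensional subspace of $\ker D$ is
the required $\Sigma^*$.

\textbf{Step 2:} The space of line arrangements with the given $\cP$ is a
connected manifold. Here we follow Nazir and Yoshinaga \cite{NY}.

We have $\sum_pm_p\le3\sum_p(m_p-2)<3n$, so some line contains at most two
multiple points. The same holds in every subarrangement, since it is again
sparse. We can therefore number the lines so that $L_j$ contains $d_j\le2$
multiple points of $\{L_1,\dots,L_j\}$.

Let $Y_j$ be the space of realizations of the combinatorics of the first $j$
lines. A point of $Y_{j-1}$ determines $d_j$ distinct points through which $L_j$
must pass, and all the other conditions on $L_j$ are Zariski open. Thus $Y_j$ is
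a nonempty Zariski open subset of a $\CP^{2-d_j}$-bundle over $Y_{j-1}$. By
induction, $Y_n$ is smooth and irreducible. It contains both $\Sigma$ and
$\Sigma^*$.
\end{proof}

\section{Projections and semidirect products}

The next lemma is a version of the Zariski--van Kampen theorem. We need it over
bases which are not algebraic, so we include the proof.

\begin{lem}\label{vk}
Let $B$ be a connected complex manifold, let $E\subseteq B\times\C^d$ be the
complement of a closed analytic hypersurface, and let $q:E\to B$ be the
projection. Suppose that $q$ has a continuous section $\sigma$, and that $q$ is
a locally trivial bundle with fibre $F$ outside a closed analytic hypersurface
$\Delta\subset B$. (The hypersurfaces may be empty.) Let $\pi_1(B-\Delta)$ act
on $\pi_1(F)$ by conjugation through $\sigma$, and let
$N=\ker(\pi_1(B-\Delta)\to\pi_1(B))$. Then
\[
\pi_1(E)=\pi_1(F)_N\rtimes\pi_1(B).
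\]
\end{lem}

\begin{proof}
The fibres are connected. Put $E^0=q^{-1}(B-\Delta)$. Because of the section,
$\pi_1(E^0)=\pi_1(F)\rtimes\pi_1(B-\Delta)$.

The map $\pi_1(E^0)\to\pi_1(E)$ is onto, and its kernel is normally generated
by one meridian of each irreducible component of $q^{-1}(\Delta)$. If
$\Delta_j$ is a component of $\Delta$, then $q^{-1}(\Delta_j)$ is the
complement of a proper analytic subset of $\Delta_j\times\C^d$, and so it is
irreducible. Let $b\in\Delta_j$ be a smooth point of $\Delta$. Since $E$
contains a product neighbourhood of $\sigma(b)$, the section carries a small
meridian of $\Delta_j$ at $b$ to a meridian of $q^{-1}(\Delta_j)$.

The meridians of the $\Delta_j$ normally generate $N$. Hence the kernel is the
normal closure of $\sigma_*(N)$, which is $[\pi_1(F),N]\rtimes N$.
\end{proof}

Our first application extends the argument which Koberda and Suciu
\cite[Sections 3--5]{KS} gave for graphic arrangements.

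\begin{prop}\label{flat}
Let $S_1,S_2$ be a splitting over $X$. The two projections of $W_X$ induce an
isomorphism
\[
G(\Theta_X)\cong G(S_1)\times_{G(\Sigma_X)}G(S_2).
\]
\end{prop}

\begin{proof}
Let $V_X\subseteq\C^X$ be the subspace defined by $R_X$, and let
$B=V_X\cap(\C^*)^X$. Then $\pi_1(B)=G(\Sigma_X)$. The elements of $S_s$
supported in $X$ are exactly those of $R_X$, so $V(S_s)$ projects onto $V_X$.
Choose a decomposition $V(S_s)=V_X\oplus Y_s$, where $Y_s$ is the kernel of this
projection.

Since $X$ is a flat, no coordinate $u_i$ with $i\notin X$ vanishes identically
on $Y_s$. Choose $y_s\in Y_s$ at which none of them vanishes. Then
\[
\sigma_s(b)=b+\Big(1+\sum_{i\notin X}\big|u_i(b)/u_i(y_s)\big|\Big)y_s
\]
is a continuous section of $M(S_s)\to B$.

A morphism of complex algebraic varieties is topologically locally trivial over
a dense Zariski open subset of the target \cite[Corollaire 5.1]{Ve}. So both
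maps $M(S_s)\to B$ are bundles outside one hypersurface $\Delta$. Let $K_1,K_2$
be the fundamental groups of their fibres.

The space $M(\Theta_X)$ is the fibre product of $M(S_1)$ and $M(S_2)$ over $B$,
and it has the section $(\sigma_1,\sigma_2)$. The action of $\pi_1(B-\Delta)$
on $K_1\oplus K_2$ is diagonal, so
$[K_1\oplus K_2,N]=[K_1,N]\oplus[K_2,N]$. By Lemma \ref{vk},
\[
G(S_s)=(K_s)_N\rtimes\pi_1(B),\qquad
G(\Theta_X)=\big((K_1)_N\oplus(K_2)_N\big)\rtimes\pi_1(B),
\]
compatibly with the projections. The assertion follows.
\end{proof}

\section{The identification of two hyperplanes}

This section contains the main geometric step. Kernels of characters have been
realized before as fundamental groups of fibres, notably by Dimca, Papadima and
Suciu \cite{DPS} for maps from projective varieties to elliptic curves. Our map
is the quotient of two linear forms. It is not proper, and we need a condition
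that can be checked on one given fibre.

\begin{thm}\label{identify}
Let $\Sigma$ be an arrangement on $V$, let $a\ne b$ be two indices, and let
$H=\{\ell_a=\ell_b\}$. Suppose that:
\begin{enumerate}
\item the forms $\ell_i$, $i\ne b$, restrict to an arrangement on $H$;
\item if three of these forms are dependent on $H$, then they are dependent on
$V$, possibly after replacing $\ell_a$ by $\ell_b$.
\end{enumerate}
Then $\pi_1(M(\Sigma)\cap H)\to G(\Sigma)$ is injective, and its image is
$\ker(\chi_a-\chi_b)$.
\end{thm}

\begin{proof}
After adding to $V$ a summand on which all the forms vanish, we may assume that
$\dim V\ge4$. A generic $4$-dimensional subspace of $V$ meets $H$ in a generic
$3$-dimensional subspace of $H$. Passing to these subspaces preserves (1) and
(2), and by Theorem \ref{zariski} it preserves both groups. So we assume that
$\dim V=4$.

Take coordinates $x,y,z$ on the affine space $\{\ell_b=1\}$, with $z=\ell_a$.
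Put $U=M(\Sigma)\cap\{\ell_b=1\}$ and $U_1=U\cap\{z=1\}$. Then
\[
M(\Sigma)=U\times\C^*,\qquad M(\Sigma)\cap H=U_1\times\C^*,
\]
and $\chi_a-\chi_b$ is the winding number of $z$ on the factor $U$. The kernel
of this winding number is the fundamental group of the connected covering
\[
\widehat U=\{(x,y,w)\in\C^3\mid(x,y,e^w)\in U\}.
\]
We identify $U_1$ with $\widehat U\cap\{w=0\}$. It remains to show that
$\pi_1(U_1)\to\pi_1(\widehat U)$ is an isomorphism.

By (1), the forms $\ell_j$, $j\ne a,b$, cut out distinct lines in the plane
$\{z=1\}$. Choose $x,y$ so that none of these lines is vertical, and so that
distinct intersection points have distinct $x$-coordinates. After rescaling
these forms, on $\widehat U$ we have
\[
\ell_j=y-f_j(x,w),\qquad f_j(x,w)=s_jx+\mu_je^w+\nu_j,
\]
where $s_j,\mu_j,\nu_j$ are constants. Let $\Delta\subset\C^2$ be the union of
the sets $\{f_j=f_k\}$, $j\ne k$.

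\begin{clm}\label{graphs}
$\Delta$ is a union of graphs $x=g_1(w),\dots,x=g_m(w)$ of entire functions,
and the values $g_1(0),\dots,g_m(0)$ are distinct.
\end{clm}

Suppose first that $s_j=s_k$. Then $\ell_j,\ell_k,\ell_a$ are dependent on $H$.
By (2), the forms $\ell_j,\ell_k$ are dependent on $V$ together with $\ell_a$,
or together with $\ell_b$. Comparing the coefficients of $y$, we see that
$f_j-f_k$ is a nonzero multiple of $e^w$ or a nonzero constant. Such a pair
contributes nothing to $\Delta$.

If $s_j\ne s_k$, then $\{f_j=f_k\}$ is a graph $x=g_{jk}(w)$. Suppose that
$g_{jk}(0)=g_{j'k'}(0)$. By the choice of $x$, the lines $j,k,j',k'$ pass
through one point of the plane $\{z=1\}$. So $\ell_{j'}$ and $\ell_{k'}$ lie in
the span of $\ell_j,\ell_k$ on $H$, and by (2) the same holds on $V$. Hence
$g_{jk}=g_{j'k'}$, and the claim is proved.

\medskip

Put $N=\pi_1(\C^2-\Delta)$ and $N_0=\pi_1\big((\C\times\{0\})-\Delta\big)$. We
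apply Lemma \ref{vk} three times, always over a simply connected base.

First, project $\C^2-\Delta$ to the $w$-line. This map has the section
$x=1+\sum|g_i(w)|$. It is a bundle outside the closed discrete set where two of
the $g_i$ agree, and by Claim \ref{graphs} this set does not contain $0$.
Therefore $N_0\to N$ is onto.

Next, project $\widehat U$ to the $(x,w)$-plane, and $U_1$ to the line
$\C\times\{0\}$. Both maps have the section $y=1+\sum|f_j|$, and both are
bundles outside $\Delta$. Let $K$ be the fundamental group of their common
fibre over a base point in $(\C\times\{0\})-\Delta$. Then
\[
\pi_1(U_1)=K_{N_0},\qquad\pi_1(\widehat U)=K_N,
\]
and $N_0$ acts on $K$ through $N_0\to N$. Since this map is onto,
$[K,N_0]=[K,N]$. Hence $\pi_1(U_1)\to\pi_1(\widehat U)$ is an isomorphism.
\end{proof}

\section{Main theorems}

\begin{thm}\label{main}
Let $\Sigma$ be an arrangement of any rank, and let $S_1,\dots,S_k$ be a
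splitting of $\Sigma$ over a flat $X$. Then the natural map
\[
G(\Sigma)\longrightarrow G(S_1)\times_{G(R_X)}\dots\times_{G(R_X)}G(S_k)
\]
is an isomorphism. Here $G(R_X)=G(\Sigma_X)\oplus\Z^{[n]-X}$, which is $\Z^n$
when $X=\emptyset$.
\end{thm}

\begin{proof}
The subspace $S=S_1+\dots+S_k$ contains every short relation. Hence Theorem
\ref{zariski} applies to $V(R)\subseteq V(S)$, and $G(\Sigma)\to G(S)$ is an
isomorphism. This settles the case $k=1$.

Let $k=2$. We show that, for $X\subseteq J\subseteq[n]$, the two projections of
$W_J$ map $G(\Theta_J)$ isomorphically onto
\[
\big\{(g,h)\in G(S_1)\times_{G(\Sigma_X)}G(S_2)\ \big|\
\chi_i(g)=\chi_i(h)\text{ for all }i\in J-X\big\}.
\]
For $J=X$, this is Proposition \ref{flat}. Assume it for $J$, and let
$j\notin J$. We apply Theorem \ref{identify} to the arrangement $\Theta_J$, with
$\ell_a=u_j$ and $\ell_b=v_j$, so that $H=W_{J\cup\{j\}}$.

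Condition (1) holds because $\Theta_{J\cup\{j\}}$ is an arrangement. For
condition (2), take a short relation of $\Theta_{J\cup\{j\}}$, and use Lemma
\ref{short}. If it is $\sum r_iu_i=0$ with $r\in S_1$, then it already holds on
$W_J$. If it is $\sum r_iv_i=0$ with $r\in S_2$, then it holds on $W_J$ once
$u_j$, if it occurs, is replaced by $v_j$. So $G(\Theta_{J\cup\{j\}})$ is the
subgroup of $G(\Theta_J)$ defined by $\chi_j(g)=\chi_j(h)$, as required.

For $J=[n]$, the space $W_J$ is the diagonal copy of $V(S)$, and the displayed
group is the fibre product over $G(R_X)$. This proves the case $k=2$.

For $k>2$, put $S'=S_2+\dots+S_k$. Then $S_1,S'$ is a splitting over $X$, so
$G(\Sigma)=G(S_1)\times_{G(R_X)}G(S')$. The set $X$ is a flat of the arrangement
on $V(S')$, with the same space $R_X$. A short relation in $S'$ lies in some
$S_s$ with $s\ge2$, or else in $S_1\cap S'=R_X\subseteq S_2$. Hence
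$S_2,\dots,S_k$ is a splitting of this arrangement over $X$, and we conclude by
induction on $k$.
\end{proof}

Taking $X=\emptyset$ and using Lemma \ref{commutator}, we get a canonical
decomposition.

\begin{corl}\label{blocks}
$G(\Sigma)$ is the fibre product over $\Z^n$ of the groups $G(S_Q)$, where $Q$
runs over the blocks of $\Sigma$, or over the parts of any independent
partition of $\cP$. For all $j\ge2$,
\[
\gamma_jG(\Sigma)\cong\bigoplus_Q\gamma_jG(S_Q).
\]
In particular, $G(\Sigma)$ is torsion-free, residually finite, residually
nilpotent or linear over $\C$ whenever all the groups $G(S_Q)$ have the same
property.
\end{corl}

The next consequence involves only subarrangements, and its hypotheses are
combinatorial.

\begin{corl}\label{union}
Let $[n]=A_1\cup A_2$ and $A_0=A_1\cap A_2$, and suppose that every multiple
point is contained in $A_1$ or in $A_2$. Suppose also that $A_0$ contains a
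flat $X$ of $\Sigma$ with $R_{A_0}=R_X$. Then
\[
G(\Sigma)\cong G(\Sigma_{A_1})\times_{G(\Sigma_{A_0})}G(\Sigma_{A_2}).
\]
\end{corl}

\begin{proof}
Since $R_{A_1}\cap R_{A_2}=R_{A_0}=R_X$, the spaces $R_{A_1},R_{A_2}$ form a
splitting over $X$. Apply Theorem \ref{main} and \eqref{sub}. In the resulting
fibre product, the component in $\Z^{[n]-A_1}$ is determined by the component in
$G(\Sigma_{A_2})$, and symmetrically. The only remaining condition is equality
in $G(\Sigma_{A_0})$.
\end{proof}

\begin{rmrk}
For a line arrangement, $A_0$ may consist of at most three lines in general
position, or of all the lines through a point and at most one further line.
When $A_0$ is a single line, placed at infinity, we recover the theorem of Oka
and Sakamoto for lines.

For the arrangement of a graph with nonadjacent vertices $v,w$, let $A_1$ and
$A_2$ be the sets of edges which avoid $v$ and $w$ respectively. Then $A_0$ is
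itself a flat, and we recover \cite[Theorem 1.1(i)]{KS}.
\end{rmrk}

We can now extend Fan's formula to arrangements with cycles. Let
\[
d:\Z^n\longrightarrow\bigoplus_{p\in\cP}\Z^p/\langle(1,\dots,1)\rangle
=\bigoplus_{p\in\cP}F_p/F_p'
\]
be given by restriction of coordinates. The cochain complex of the incidence
graph is $\Z^n\oplus\Z^{\cP}\to\bigoplus_p\Z^p$, and $d$ is obtained from it by
dividing out $\Z^{\cP}$ and its isomorphic image. Hence
\[
\ker d\cong\Z^{c(\Sigma)},\qquad\coker d\cong\Z^{\beta(\Sigma)}.
\]
Let $\psi:\bigoplus_pF_p\to\coker d$ be the natural epimorphism. This way of
describing the image of $G(\Sigma)$ is due to Cohen, Falk and Randell
\cite{CFR}; what is new below is the injectivity.

\begin{thm}\label{free}
Let $\Sigma$ be a stress-free arrangement of any rank, or a sparse line
arrangement. Then the maps $\varphi_p$ induce an isomorphism
$G(\Sigma)'\cong\bigoplus_pF_p'$, and
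\[
G(\Sigma)\cong\Z^{c(\Sigma)}\oplus
\ker\Big(\psi:\bigoplus_{p\in\cP}F_p\to\Z^{\beta(\Sigma)}\Big).
\]
\end{thm}

\begin{proof}
Write $G=G(\Sigma)$. If $\cP$ is empty, then $G=\Z^n$ by Theorem \ref{main} with
$k=1$ and $S_1=0$. If $\Sigma$ is stress-free, its blocks are single points. By
\eqref{sub}, $G(R_p)$ is the direct sum of $F_p$ and a free abelian group. So
Corollary \ref{blocks} gives $G'\cong\bigoplus_pF_p'$.

For a line arrangement, $G'$ is the commutator subgroup of
$\pi_1(\CP^2-\Sigma)$, and the maps $G'\to F_p'$ are induced by the inclusions
$\CP^2-\Sigma\subseteq\CP^2-\Sigma_p$. The first assertion is therefore
preserved by the homeomorphisms of Theorem \ref{randell}. By Proposition
\ref{sparse}, it holds for every sparse line arrangement.

For $g\in\bigoplus_pF_p$, let $\overline g$ be its class in the abelianization.
The maps $\chi$ and $\varphi_p$ send $G$ to the group
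\[
P=\Big\{(v,g)\in\Z^n\oplus\bigoplus_pF_p\ \Big|\ \overline g=d(v)\Big\}.
\]
Both $G$ and $P$ map onto $\Z^n$, with kernels $G'$ and $\bigoplus_pF_p'$. Hence
$G\cong P$. The group $\im d$ is free abelian, so $d$ has a section
$\tau:\im d\to\Z^n$. Then $(v,g)\mapsto(v-\tau(\overline g),g)$ is an
isomorphism of $P$ onto $\ker d\oplus\ker\psi$.
\end{proof}

By Remark \ref{forest}, the case $\beta(\Sigma)=0$ is Fan's theorem. For the
arrangements of Theorem \ref{free}, the following corollary answers the
questions on torsion and residual properties recorded in \cite{KS}, and the
question on the Alexander invariant raised in \cite{Su}.

\begin{corl}
Let $\Sigma$ be as in Theorem \ref{free}, and let $G=G(\Sigma)$.
\begin{enumerate}
\item $G$ is residually free and linear over $\Z$. In particular, it is
torsion-free, residually finite and residually torsion-free nilpotent.
\item The Alexander invariant $G'/G''$ is isomorphic to $\bigoplus_pF_p'/F_p''$
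as a $G$-module.
\item Let $\rho$ be a nontrivial character of $G$ over any field $K$. If
$H^1(G;K_\rho)\ne0$, then $\rho$ factors through one of the maps $\varphi_p$.
\end{enumerate}
\end{corl}

\begin{proof}
$G$ is a subgroup of a finite direct sum of free groups of finite rank, which
gives (1). The isomorphism $G'\cong\bigoplus_pF_p'$ commutes with conjugation
by $G$, which gives (2).

For (3), we have $H^*(\Z^n;K_\rho)=0$. The inflation--restriction sequence
therefore gives $H^1(G;K_\rho)=\operatorname{Hom}_G(G'/G'',K_\rho)$. If this
group is nonzero, then some summand $F_p'/F_p''$ has a nonzero $G$-map to
$K_\rho$. Since $\ker\varphi_p$ acts trivially on this summand, $\rho$ is
trivial on $\ker\varphi_p$.
\end{proof}

\begin{rmrk}
Suppose that each line contains at most two multiple points. Applying
\eqref{count} to the lines through a set of $v\ge2$ multiple points, we find
that these points must span at most $2v-3$ edges of Fan's graph. Conversely,
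this inequality implies \eqref{count}. Indeed, if $v\ge2$ of the points lie on
at least three lines of $A$, and $e$ lines of $A$ join two of them, then the
left side of \eqref{count} is at most $|A|+e-2v$; the cases $v\le1$ are
immediate. So Theorem \ref{free} applies whenever Fan's graph satisfies Laman's
inequality from the theory of plane frameworks. For example, it applies to every
triangulated polygon.
\end{rmrk}

\begin{rmrk}\label{sharp}
The bounds in (b) and (c) of the introduction are sharp. Take the six lines
which join four points in general position. Here $\sum_p(m_p-2)=4=n-2$, and all
proper subarrangements are sparse. The group is the pure braid group on four
strands, which is not residually free \cite{CFR2}. So $|A|-3$ cannot be replaced
by $|A|-2$ in \eqref{count}.

In the same arrangement, choose two lines which meet in a double point, and let
$A_1,A_2$ be obtained by deleting one or the other. Then $A_0$ consists of four
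lines in general position, and every multiple point lies in $A_1$ or in $A_2$.
Both groups $G(\Sigma_{A_s})$ are direct sums of free groups, so the conclusion
of Corollary \ref{union} fails.

On the other hand, sparsity is not necessary for an embedding in a direct sum of
free groups. A generic plane section of the graphic arrangement of $K_{3,3,3}$
has $27$ lines and $27$ triple points, and its group has such an embedding by
\cite{CF}.
\end{rmrk}

\end{document}
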